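\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The inverse problem for Bakry--\'Emery curvature matrices of connection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
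\maketitle

\begin{abstract}
Hu and Liu proved that the Bakry--\'Emery curvature function at a vertex of a graph with a $d$-dimensional orthogonal or unitary connection has the form $N\mapsto\lambda_{\min}(B-\frac cNP)$, where $B$ is Hermitian, $c>0$, and $P$ is an orthogonal projection of rank $d$. We strengthen this to a characterization: every function of this form is a curvature function. In fact, for $n\geq3$, every family $B-\frac cNP$ of size $nd$ occurs exactly as the lowest block of the curvature matrices at a vertex with $2n-1$ neighbors. The number $2n-1$ is optimal for all such $n$ and all $d$. As an application, we answer the three questions of Hu and Liu on curvature functions of higher-dimensional connections. All three answers are negative, and we determine the structure groups containing $-I_d$ for which they become positive. Finally, for the groups $U(d)$ with $d\geq1$ and $O(d)$ with $d\geq2$, we show that the same functions occur in regular non-weighted graphs, up to a shift and an affine change of $1/N$.
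\end{abstract}

\section{Introduction}
This paper determines which functions are Bakry--\'Emery curvature functions of connection graphs.

The curvature-dimension inequality $CD(K,N)$ of Bakry and \'Emery \cite{BE85} expresses a lower Ricci curvature bound through the Laplacian alone, and so it makes sense on graphs \cite{LY10,Sch99}. Cushing, Liu and Peyerimhoff \cite{CLP} studied the best constant $K$ at a vertex as a function of $N$. Cushing, Kamtue, Liu and Peyerimhoff \cite{CKLP22} showed that this constant is the smallest eigenvalue of a \emph{curvature matrix}. Siconolfi \cite{Sic} found this independently for non-weighted graphs and $N=\infty$. One consequence is that the curvature function is analytic up to a threshold and constant afterwards \cite[Theorem 1.3]{CKLP22}.

A connection graph $(G,\sigma)$ carries a matrix $\sigma_{xy}\in O(d)$ or $U(d)$ on each oriented edge. Its curvature function $\K_{G,\sigma,x}$ at a vertex $x$ comes from the inequality $CD^\sigma(K,N)$ of Liu, M\"unch and Peyerimhoff \cite{LMP}. The main theorem of Hu and Liu \cite[Theorem 3.2]{HL} states that, at a vertex with $m$ neighbors,
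\begin{equation}\label{eq:HL}
\K_{G,\sigma,x}(N)=\lambda_{\min}(A_N(x)),\qquad A_N(x)=A_\infty(x)-\frac2N\bv_0\bv_0^*.
\end{equation}
Here $A_\infty(x)$ is a Hermitian matrix of size $md$, and $\bv_0\bv_0^*$ is a positive multiple of an orthogonal projection of rank $d$.

The matrices in \eqref{eq:HL} are built from scalar weights and unitary matrices in a rather special way, so one may expect curvature functions to obey further constraints. For ordinary graphs there is such a constraint (Proposition \ref{prop:ordinary}). Our main result, Theorem \ref{thm:main}, says that for connection graphs there is none:
\begin{quote}
\emph{A function on $(0,\infty]$ is the curvature function at a vertex of a $d$-dimensional connection graph if and only if it equals $\lambda_{\min}(B-\frac cNP)$ for a Hermitian matrix $B$, a number $c>0$ and an orthogonal projection $P$ of rank $d$.}
\end{quote}
The converse of \eqref{eq:HL} holds even for the matrices. If $B$ has size $nd$ with $n\geq3$, we find a finite connection graph and a vertex $x$ with $2n-1$ neighbors such that, in one orthonormal basis and for all $N$,
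\[A_N(x)=\Big(B-\frac cNP\Big)\oplus C,\qquad C\succeq\lambda_{\max}(B)I.\]
Thus the lowest $nd$ eigenvalues can be prescribed together. The theorem holds for every structure group containing $-I_d$, and in particular for signed graphs.

The number $2n-1$ cannot be lowered. This follows from a new restriction on curvature matrices (Theorem \ref{thm:index}): if $A_2(x)\bv_0=\kappa\bv_0$, then $A_2(x)$ has at most $d\lfloor(m-1)/2\rfloor$ eigenvalues below $\kappa$.

Hu and Liu proved that $\K_{G,\sigma,x}$ is constant on $[N_0,\infty]$ whenever $\lambda_{\min}(A_{N_0}(x))$ has multiplicity greater than $d$. At the end of \cite[Section 5]{HL} they ask, for $d\geq2$,
\begin{itemize}
\item[(1)] whether this condition on the multiplicity is necessary;
\item[(2)] whether the multiplicity is non-decreasing in $N$;
\item[(3)] whether $\K_{G,\sigma,x}$ is analytic up to a threshold and constant afterwards.
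\end{itemize}
We show that all three answers are negative for $O(d)$ and $U(d)$, for every $d\geq2$. Any finite set below a prescribed threshold can be the set of corners there (Theorem \ref{thm:questions}). What remains true is that there are at most $d(d-1)(m-1)$ points of non-analyticity below the threshold (Proposition \ref{prop:shape}).

Weights are not the source of this freedom. For $U(d)$, and for $O(d)$ with $d\geq2$, the functions above already occur in regular non-weighted graphs, after a shift and an affine change of $1/N$ (Theorem \ref{thm:regular}).

Our construction starts from an explicit signed graph for which $A_2(x)$ has a multiple lowest eigenvalue, and then perturbs it transversally. The idea of prescribing part of a spectrum by a transversality argument is due to Colin de Verdi\`ere \cite{CdV87,CdV88}, following Arnold. The proof of optimality ends with a maximal cut argument of the kind used by Lov\'asz \cite{Lov}.

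The sections are arranged as follows.\\
$\bullet$ Section \ref{sec:pre}: Connection graphs, curvature and matrix pencils.\\
$\bullet$ Section \ref{sec:formula}: A formula for the curvature matrices.\\
$\bullet$ Section \ref{sec:main}: The main theorem and the construction.\\
$\bullet$ Section \ref{sec:index}: Optimality of the number of neighbors.\\
$\bullet$ Section \ref{sec:function}: The shape of curvature functions and the three questions.\\
$\bullet$ Section \ref{sec:regular}: Regular non-weighted graphs.\\
$\bullet$ Appendix \ref{sec:seeds}: The two explicit forms from which the constructions start.

\section{Preliminaries}\label{sec:pre}
We fix the setting of \cite{HL,LMP} and some matrix notation.

\subsection{Connection graphs}
Let $G=(V,w,\mu)$ be a locally finite graph without loops or multiple edges, with symmetric edge weights $w$ and a positive vertex measure $\mu$. Put $p_{xy}=w_{xy}/\mu_x$ and $D_x=\sum_yp_{xy}$. The sphere of radius $r$ around $x$ is $S_r(x)$. We only consider vertices with at least one neighbor. The graph is \emph{non-weighted} if $w$ takes values in $\{0,1\}$ and $\mu\equiv1$.

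Let $\mathbb K=\R$ or $\mathbb C$, and let $H$ be a subgroup of $O(d)$ or $U(d)$, respectively. An \emph{$H$-connection} assigns $\sigma_{xy}\in H$ to each oriented edge, with $\sigma_{yx}=\sigma_{xy}^{-1}$. For $f:V\to\mathbb K^d$, we set
\[\nabla_{xy}f=\sigma_{xy}f(y)-f(x),\qquad\Delta^\sigma f(x)=\sum_yp_{xy}\nabla_{xy}f.\]
The Laplacian on scalar functions is $\Delta\varphi(x)=\sum_yp_{xy}(\varphi(y)-\varphi(x))$.

\subsection{Bakry--\'Emery curvature}
Write $\langle a,b\rangle=a^*b$, and define
\begin{align*}
2\Gamma^\sigma(f,g)(x)&=\sum_yp_{xy}\langle\nabla_{xy}f,\nabla_{xy}g\rangle,\\
2\Gamma_2^\sigma(f)&=\Delta\Gamma^\sigma(f,f)-2\re\Gamma^\sigma(f,\Delta^\sigma f).
\end{align*}
For $N\in(0,\infty]$, the curvature $\K_{G,\sigma,x}(N)$ is the largest $K$ such that
\begin{equation}\label{eq:CD}
\Gamma_2^\sigma(f)(x)\geq\frac1N|\Delta^\sigma f(x)|^2+K\,\Gamma^\sigma(f,f)(x)\quad\text{for all }f:V\to\mathbb K^d.
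\end{equation}
It does not change under switching, that is, when $\sigma_{yz}$ is replaced by $\tau(y)^{-1}\sigma_{yz}\tau(z)$ for some $\tau:V\to H$. When working at $x$, we therefore always assume that $\sigma_{xy}=I_d$ for all $y\in S_1(x)$.

\subsection{Matrix pencils}
For a Hermitian matrix $M$ we write $M[v]=v^*Mv$. Its \emph{index} is the number of its negative eigenvalues. Eigenvalues are always counted with multiplicity.

Let $\A$ be the real linear span of $H$. It is a real algebra closed under adjoints. For $H=O(d)$ or $U(d)$, it consists of all $d\times d$ matrices over $\mathbb K$. We denote by $\A^{k\times l}$ the space of $k\times l$ block matrices with blocks in $\A$. A real function of a Hermitian matrix is a real polynomial in that matrix. Hence pseudoinverses, square roots and spectral projections of Hermitian elements of $\A^{k\times k}$ lie in $\A^{k\times k}$.

Throughout, \emph{a real $k\times l$ matrix $M$ is identified with $M\otimes I_d\in\A^{k\times l}$}. In particular, the all-ones column $\one$ maps $u\in\mathbb K^d$ to $(u,\dots,u)$. For $\bv\in\R^n\setminus\{0\}$, the matrix $\bv\bv^*$ is $|\bv|^2$ times an orthogonal projection of rank $d$.

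\begin{definition}
A \emph{pencil of order $n$} over $\A$ is a family
\[B_N=B-\frac2N\bv\bv^*,\qquad N\in(0,\infty],\]
where $B\in\A^{n\times n}$ is Hermitian and $\bv\in\R^n\setminus\{0\}$.
\end{definition}

For $H=O(d)$ or $U(d)$, the pencils of order $n$ are, up to unitary equivalence, all families $B-\frac cNP$ of size $nd$ with $c>0$ and $P$ an orthogonal projection of rank $d$. Adding diagonal entries $\lambda_{\max}(B)$ to $B$ and zeros to $P$ does not change the smallest eigenvalue. So it is no restriction that the size is a multiple of $d$, and the order can always be increased.

\section{A formula for the curvature matrices}\label{sec:formula}
We derive \eqref{eq:HL} in a form that displays the contribution of each $3$-cycle and $4$-cycle through $x$. Let $S_1(x)=\{y_1,\dots,y_m\}$ and $p_i=p_{xy_i}$. For $v=(v_1,\dots,v_m)\in(\mathbb K^d)^m$, $u\in\mathbb K^d$, $U\in H$ and $i\neq j$, put
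\[\sS^U_{ij}=|(v_i-u)-U(v_j-u)|^2,\qquad\sT^U_{ij}=|2(v_i-u)-U(v_j-2u)|^2.\]
With $\pi_{iz}=p_ip_{y_iz}$, define the quadratic form
\begin{equation}\label{eq:Fx}
\begin{split}
F_x(v,u)={}&\sum_ip_i\Big(2p_{y_ix}-\frac{D_x+D_{y_i}}2\Big)|v_i|^2+\frac12\sum_{i\neq j}\pi_{iy_j}\sT_{ij}^{\sigma_{y_iy_j}}\\
&+\sum_{z\in S_2(x)}\sum_{i<j}\frac{2\pi_{iz}\pi_{jz}}{\sum_k\pi_{kz}}\,\sS_{ij}^{\sigma_{y_iz}\sigma_{zy_j}},
\end{split}
\end{equation}
where terms with coefficient zero are omitted. This form can be written as $\delta[v]+|Xv-Yu|^2$, with $\delta$ real and diagonal and with block matrices $X,Y$ over $\A$. Consequently,
\[\min_uF_x(v,u)=R_x[v],\qquad R_x=\delta+X^*\big(I-Y(Y^*Y)^\dagger Y^*\big)X\in\A^{m\times m},\]
where $\dagger$ denotes the pseudoinverse. With $\bv_0=(\sqrt{p_1},\dots,\sqrt{p_m})^\top$, we set
\begin{equation}\label{eq:AN}
A_N(x)=\diag(p_i)^{-1/2}\,R_x\,\diag(p_i)^{-1/2}+\Big(1-\frac2N\Big)\bv_0\bv_0^*.
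\end{equation}
This is a pencil of order $m$ over $\A$.

\begin{proposition}[Hu--Liu]\label{prop:HL}
We have $\K_{G,\sigma,x}(N)=\lambda_{\min}(A_N(x))$ for all $N\in(0,\infty]$.
\end{proposition}
\begin{proof}
Expanding the definition gives
\begin{align*}
2\Gamma_2^\sigma(f)(x)={}&\frac12\sum_{y,z}p_{xy}p_{yz}\big(|\nabla_{yz}f|^2-2\re\langle\nabla_{xy}f,\nabla_{yz}f\rangle\big)\\
&-\frac{D_x}2\sum_yp_{xy}|\nabla_{xy}f|^2+|\Delta^\sigma f(x)|^2.
\end{align*}
Put $v_i=f(y_i)-f(x)$ and $u=-f(x)/2$. Completing the square, as in the scalar case \cite{LY10}, we obtain
\[2\Gamma_2^\sigma(f)(x)=\frac12\sum_{i,z}\pi_{iz}|\sigma_{y_iz}f(z)-2(v_i-u)|^2-\sum_ip_i\frac{D_x+D_{y_i}}2|v_i|^2+\Big|\sum_ip_iv_i\Big|^2.\]
The terms with $z=x$ equal $2p_ip_{y_ix}|v_i|^2$. Since $f(y_j)=v_j-2u$, the terms with $z\in S_1(x)$ give the second sum in \eqref{eq:Fx}. For $z\in S_2(x)$, we minimize over $f(z)$ using
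\[\min_{\zeta}\sum_i\pi_{iz}|\zeta-b_i|^2=\sum_{i<j}\frac{\pi_{iz}\pi_{jz}}{\sum_k\pi_{kz}}|b_i-b_j|^2,\qquad b_i=2\sigma_{zy_i}(v_i-u).\]
This gives the third sum. Hence \eqref{eq:CD} is equivalent to
\[F_x(v,u)+\Big(1-\frac2N\Big)\Big|\sum_ip_iv_i\Big|^2\geq K\sum_ip_i|v_i|^2\quad\text{for all }v,u.\]
It remains to minimize over $u$ and to use the coordinates $\sqrt{p_i}\,v_i$.
\end{proof}

\begin{remark}
The two minimizations are the two Schur complements of \cite{HL}. Thus \eqref{eq:AN} is the curvature matrix of \cite[Definition 3.1]{HL} for the canonical choice of basis, up to the transposition caused by their convention $v^\top A\overline v$.
\end{remark}

\section{Prescribing curvature matrices}\label{sec:main}
We now state the main theorem and carry out the construction.

\begin{definition}
A vertex $x$ \emph{realizes} the pencil $B_N=B-\frac2N\bv\bv^*$ if there are a unitary matrix $\Theta$ and a possibly empty Hermitian matrix $C\succeq\lambda_{\max}(B)I$ such that
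\[\Theta^*A_N(x)\Theta=B_N\oplus C\quad\text{for all }N\in(0,\infty].\]
\end{definition}
In this case $\K_{G,\sigma,x}(N)=\lambda_{\min}(B_N)$, by Proposition \ref{prop:HL}.

\begin{theorem}\label{thm:main}
Let $H$ be $O(d)$, $U(d)$, or any subgroup of these that contains $-I_d$.
\begin{itemize}
\item[(i)] A function $\K:(0,\infty]\to\R$ is the curvature function at a vertex of an $H$-connection graph if and only if $\K(N)=\lambda_{\min}(B_N)$ for a pencil $B_N$ over $\A$.
\item[(ii)] Every pencil of order $n\geq3$ over $\A$ is realized by a vertex with $2n-1$ neighbors in a finite $H$-connection graph.
\item[(iii)] For $\bv\in\R^n\setminus\{0\}$, no vertex with fewer than $2n-1$ neighbors realizes the pencil $(2-\frac2N)\bv\bv^*$.
\end{itemize}
\end{theorem}

Part (iii) is proved in Section \ref{sec:index}. For (i) and (ii) we need three lemmas. We abbreviate $h=v-\one u$, so that $\sS_{ij}^U=|h_i-Uh_j|^2$. A form is called \emph{admissible} if it can be written as
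\begin{equation}\label{eq:admissible}
F=\sum_i\delta_i|v_i|^2+\sum_{i\neq j}r_i\tau_{ij}\sT_{ij}^{-I}+\sum_es_e\sS_{i_ej_e}^{U_e},
\end{equation}
where $\delta_i\in\R$, $r_i>0$, $\tau_{ij}=\tau_{ji}\geq0$, and the last sum is finite, with $s_e>0$, $i_e\neq j_e$ and $U_e\in H$. Positive multiples of admissible forms are admissible.

\begin{lemma}\label{lem:graph}
Let $F$ be admissible and let $p_1,\dots,p_m>0$. There are a finite $H$-connection graph and a vertex $x$ with $m$ neighbors such that $p_{xy_i}=p_i$ and $F_x=F$.
\end{lemma}
\begin{proof}
Put $w_{xy_i}=p_i$, $\sigma_{xy_i}=I_d$ and $\mu_{y_i}=p_i/r_i$, and give all other vertices measure $1$. Then $p_{y_ix}=r_i$ and $\pi_{iz}=r_iw_{y_iz}$. If $\tau_{ij}>0$, join $y_i$ and $y_j$ by an edge of weight $2\tau_{ij}$ and connection $-I_d$. For each $e$, with $(i,j)=(i_e,j_e)$, add a vertex $z_e$ adjacent only to $y_i$ and $y_j$, with
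\[w_{y_iz_e}=s_e/r_i,\quad w_{y_jz_e}=s_e/r_j,\quad\sigma_{y_iz_e}=U_e,\quad\sigma_{z_ey_j}=I_d.\]
Finally, attach a leaf to each $y_i$ by an edge of weight $t_i/r_i$ and connection $I_d$.

The last two sums in \eqref{eq:Fx} now agree with those in \eqref{eq:admissible}. The coefficient of $|v_i|^2$ in the first sum of \eqref{eq:Fx} is
\[\frac32p_ir_i-\frac12\Big(p_i\sum_jp_j+2\sum_jr_i\tau_{ij}+\sum_{e:\,i\in\{i_e,j_e\}}s_e+t_i\Big).\]
We may multiply all $r_i$ by a large constant and divide all $\tau_{ij}$ by it without changing $F$. After this, there are $t_i>0$ for which the coefficient equals $\delta_i$.
\end{proof}

\begin{definition}
Let $m\geq n+2$. A form $F_0$ on $(\mathbb K^d)^m\times\mathbb K^d$ is a \emph{seed of type $(m,n)$} if
\begin{itemize}
\item[(a)] $F_0-|h|^2$ is admissible;
\item[(b)] $F_0(v,u)=M[v-\beta\one u]$, where $\beta>1$ and $M$ is a real positive semidefinite $m\times m$ matrix with $M\one\neq0$;
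\item[(c)] $L=\ker M\oplus\R\one\subset\R^m$ has dimension $n$ and contains no standard basis vector.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:seeds}
There is a seed of type $(2n-1,n)$ for each $n\geq3$, and a seed of type $(2n,n)$ for each $n\geq2$.
\end{lemma}
\begin{proof}
These are the forms \eqref{eq:seed1} and \eqref{eq:seed2}, which are checked in Appendix \ref{sec:seeds}.
\end{proof}

Condition (a) leaves room to change the off-diagonal blocks of a seed in the variable $h$. The diagonal blocks cannot be changed in this way, because those of each $\sS_{ij}^U$ are multiples of $I_d$. The next lemma shows that the off-diagonal blocks suffice.

\begin{lemma}\label{lem:perturb}
Let $F_0$ be a seed of type $(m,n)$, let $B'\in\A^{n\times n}$ be Hermitian, and let $\mathbf e\in\R^n$ be a unit vector. For all large $\Lambda>0$ there are a Hermitian matrix $Z_\Lambda\in\A^{m\times m}$ with zero diagonal blocks and a unitary matrix $\Theta_\Lambda$ such that the Hermitian matrix defined by
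\[R_\Lambda[v]=\Lambda\min_u\big(F_0(v,u)+Z_\Lambda[v-\one u]\big)\]
satisfies
\[\Theta_\Lambda^*R_\Lambda\Theta_\Lambda=B'\oplus C_\Lambda,\qquad\Theta_\Lambda^*\one=\sqrt m\begin{pmatrix}\mathbf e\\0\end{pmatrix}.\]
Moreover, $Z_\Lambda\to0$ and $\lambda_{\min}(C_\Lambda)\to\infty$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the real vector space of Hermitian elements of $\A^{m\times m}$. The coefficient of $|u|^2$ in $F_0$ is $\beta^2\one^\top M\one>0$. Therefore
\[\mathcal R(Z)[v]=\min_u\big(F_0(v,u)+Z[v-\one u]\big)\]
is a Schur complement, and it defines a smooth map from a neighborhood of $0\in\mathcal H$ to $\mathcal H$. For $Z=0$, the minimizer is $u=\Phi v$ with $\Phi=\one^\top M/(\beta\,\one^\top M\one)$. Since $F_0$ is stationary in $u$ there, the derivative of $\mathcal R$ at $0$ is
\[Z\mapsto(I-\one\Phi)^*Z(I-\one\Phi).\]
The real matrix $I-\one\Phi$ is invertible, because $\Phi\one=1/\beta\neq1$. So $\mathcal R$ has a smooth local inverse near $R_0:=\mathcal R(0)$. We also note that
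\begin{equation}\label{eq:shift}
\mathcal R(Z)=R_0+Z\quad\text{whenever }Z\one=0.
\end{equation}

The matrix $R_0$ is real and positive semidefinite, with kernel $L$. Write $R_0=\Xi_0^\top\Xi_0$, where $\Xi_0$ is a real $(m-n)\times m$ matrix of full rank. Choose a real isometry $W_0:\R^n\to L$ with $W_0\mathbf e=\one/\sqrt m$. For $\Xi$ near $\Xi_0$ in the space
\[\mathcal X=\{\Xi\in\A^{(m-n)\times m}:\Xi\one=0\},\]
put
\[\Pi=I-\Xi^*(\Xi\Xi^*)^{-1}\Xi,\qquad W(\Xi)=\Pi W_0(W_0^*\Pi W_0)^{-1/2}\in\A^{m\times n}.\]
Then $W(\Xi)$ is an isometry onto $\ker\Xi$ and depends smoothly on $\Xi$. From $\Pi\one=\one$ we get $W_0^*\Pi W_0\mathbf e=\mathbf e$, and hence $W(\Xi)\mathbf e=\one/\sqrt m$. For $(\Xi,\varepsilon)$ near $(\Xi_0,0)$, define
\[Z(\Xi,\varepsilon)=\mathcal R^{-1}\big(\Xi^*\Xi+\varepsilon W(\Xi)B'W(\Xi)^*\big).\]

We want the $m$ diagonal blocks of $Z(\Xi,\varepsilon)$ to vanish. By \eqref{eq:shift}, we have $Z(\Xi,0)=\Xi^*\Xi-R_0$. So the derivative of these blocks with respect to $\Xi$ at $(\Xi_0,0)$ is
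\begin{equation}\label{eq:derivative}
\mathcal X\ni\dot\Xi\mapsto\big((\Xi_0^*\dot\Xi+\dot\Xi^*\Xi_0)_{ii}\big)_{i=1}^m.
\end{equation}
We claim that its image contains every $m$-tuple of Hermitian elements of $\A$. The columns $\xi_1,\dots,\xi_m$ of $\Xi_0$ are nonzero by (c). They are not all parallel, since $m-n\geq2$. Consider the real linear map
\[\Big\{\zeta=(\zeta_1,\dots,\zeta_m)\in(\R^{m-n})^m:\sum_i\zeta_i=0\Big\}\to\R^m,\qquad\zeta\mapsto(2\xi_i^\top\zeta_i)_i.\]
If $(t_i)$ is orthogonal to its image, then $t_i\xi_i$ does not depend on $i$. The common value is zero, as the $\xi_i$ are not all parallel, and so all $t_i$ vanish. Thus this map is onto. For Hermitian $X\in\A$, the map \eqref{eq:derivative} sends $\zeta\otimes X$ to $(2\xi_i^\top\zeta_iX)_i$. The claim follows.

By the implicit function theorem, there is a smooth curve $\Xi_\varepsilon$ through $\Xi_0$ along which $Z(\Xi_\varepsilon,\varepsilon)$ has zero diagonal blocks. Take $\varepsilon=1/\Lambda$, $Z_\Lambda=Z(\Xi_\varepsilon,\varepsilon)$ and $W=W(\Xi_\varepsilon)$. Then $Z_\Lambda\to0$ and
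\[R_\Lambda=\Lambda\,\Xi_\varepsilon^*\Xi_\varepsilon+WB'W^*.\]
Complete the columns of $W$ to a unitary matrix $\Theta_\Lambda$. This gives the required decomposition, with $\lambda_{\min}(C_\Lambda)=\Lambda\lambda_{\min}(\Xi_\varepsilon\Xi_\varepsilon^*)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Let $B_N=B-\frac2N\bv\bv^*$ have order $n\geq3$. Put $m=2n-1$ and $p=|\bv|^2/m$. Apply Lemma \ref{lem:perturb} to a seed of type $(m,n)$, with $B'=p(B-\bv\bv^*)$ and $\mathbf e=\bv/|\bv|$. Since $Z=Z_\Lambda$ has zero diagonal blocks,
\begin{equation}\label{eq:convex}
|h|^2+Z[h]=\frac1{m-1}\sum_{i<j}\Big(|h_i|^2+|h_j|^2+2(m-1)\re\langle h_i,Z_{ij}h_j\rangle\Big).
\end{equation}
The convex hull of $H$ is symmetric about $0$ and spans $\A$, so it is a neighborhood of $0$ in $\A$. For large $\Lambda$, it therefore contains all the matrices $-(m-1)Z_{ij}$. Each bracket in \eqref{eq:convex} is then a convex combination of forms $\sS_{ij}^U$ with $U\in H$. Hence $\Lambda(F_0+Z[h])$ is admissible.

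Lemma \ref{lem:graph}, with all $p_i=p$, gives a vertex $x$ with $R_x=R_\Lambda$. By \eqref{eq:AN},
\[\Theta_\Lambda^*A_N(x)\Theta_\Lambda=\Big(B-\bv\bv^*+\Big(1-\frac2N\Big)\bv\bv^*\Big)\oplus\frac1pC_\Lambda=B_N\oplus\frac1pC_\Lambda.\]
For large $\Lambda$, this proves (ii). Since the order of a pencil can be increased, (ii) implies the ``if'' part of (i). The ``only if'' part is Proposition \ref{prop:HL}.
\end{proof}

\begin{remark}
With the second seed, the same proof realizes every pencil of order $2$ with four neighbors. By (iii), at least three are needed in general. We do not decide between three and four in this case.
\end{remark}

\section{How many neighbors are needed}\label{sec:index}
Part (iii) of Theorem \ref{thm:main} comes from the following bound, which holds for all orthogonal and unitary connections. For ordinary graphs, its hypothesis is the curvature sharpness studied in \cite{CKLP22}.

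\begin{theorem}\label{thm:index}
Let $x$ be a vertex with $m$ neighbors in a $d$-dimensional connection graph. Suppose that $A_2(x)\bv_0=\kappa\bv_0$ for some $\kappa\in\R$. Then at most $d\lfloor(m-1)/2\rfloor$ eigenvalues of $A_2(x)$ are smaller than $\kappa$.
\end{theorem}

We first isolate the combinatorial part of the proof.

\begin{lemma}\label{lem:cut}
Consider a finite loopless multigraph on $\{1,\dots,m\}$. Let each edge $e$ have ends $i_e,j_e$, a weight $\omega_e\geq0$, a unitary $d\times d$ matrix $U_e$, and a number $c_{e,k}>0$ for each of its ends $k$. Put $\phi_e=\max_{k\in e}(c_{e,k}+c_{e,k}^{-1})$. Let $q_1,\dots,q_m\in\R$, and assume that
\begin{itemize}
\item[(a)] $c_{e,i_e}c_{e,j_e}\geq1/4$ for each $e$;
\item[(b)] $q_k\geq\sum_{e\ni k}\omega_ec_{e,k}$ for each $k$;
\item[(c)] $\sum_kq_k\geq\sum_e\omega_e\phi_e$.
\end{itemize}
Then the form
\begin{equation}\label{eq:Q}
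Q(v)=\sum_kq_k|v_k|^2-2\sum_e\omega_e\re\langle v_{i_e},U_ev_{j_e}\rangle
\end{equation}
has index at most $d\lfloor(m-1)/2\rfloor$.
\end{lemma}
\begin{proof}
Let $e$ be an edge with ends $k,l$, taken in either order, and let $t\geq0$. Consider the move that decreases $\omega_e$ by $t$, decreases $q_l$ by $tc_{e,l}$, and decreases $q_k$ by $t/c_{e,l}$. It subtracts a positive semidefinite form from $Q$, so it cannot lower the index. It preserves (c), and it preserves (b) at $l$.

Make one move for each edge and each order of its ends. The choices of the amounts $t$ for which the resulting data satisfy (b) and $\omega_e\geq0$ form a nonempty compact set. Take a choice that minimizes the resulting $\sum_e\omega_e$, and delete the edges of weight zero. It suffices to treat these new data.

If an edge $e$ with ends $k,l$ remains, then every further small move must violate (b) at $k$. Hence (b) is an equality at $k$, and $c_{e,k}<1/c_{e,l}$. If every vertex lay on a remaining edge, we would get
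\[\sum_kq_k=\sum_e\omega_e(c_{e,i_e}+c_{e,j_e})<\sum_e\omega_e\phi_e,\]
contrary to (c). So some vertex $k_0$ is isolated, and $q_{k_0}\geq0$ by (b).

By (a) and (b), the real form $\sum_k2q_kt_k^2-2\sum_e\omega_et_{i_e}t_{j_e}$ is positive semidefinite. The Perron--Frobenius theorem, applied to each connected component, gives numbers $\rho_k>0$ with
\[2q_k\rho_k\geq\sum_l\omega_{kl}\rho_l,\]
where $\omega_{kl}$ is the total weight of the edges between $k$ and $l$. Split the vertices other than $k_0$ into two parts so that the sum of $\omega_{kl}\rho_k\rho_l$ across the cut is maximal. Let $J$ be a part with $|J|\geq\lceil(m-1)/2\rceil$. Moving one vertex to the other part does not increase the cut, so
\[\sum_{l\in J}\omega_{kl}\rho_l\leq\frac12\sum_l\omega_{kl}\rho_l\leq q_k\rho_k\qquad(k\in J).\]
Since $2|v_k||v_l|\leq\frac{\rho_l}{\rho_k}|v_k|^2+\frac{\rho_k}{\rho_l}|v_l|^2$, it follows that $Q(v)\geq0$ for all $v$ supported on $J\cup\{k_0\}$. These vectors form a subspace of codimension at most $d\lfloor(m-1)/2\rfloor$.
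\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Regarding an orthogonal connection as unitary does not change $R_x$, so we work over $\mathbb C$. Put
\[F=F_x-\kappa\sum_kp_k|v_k|^2,\qquad R=R_x-\kappa\diag(p_k).\]
Then $R\one=0$, and we have to bound the index of $R$. By \eqref{eq:Fx},
\begin{equation}\label{eq:Fgeneral}
F(v,u)=\sum_k\delta_k|v_k|^2+\sum_es_e\big|(v_{i_e}-u)-U_e(\theta_ev_{j_e}-u)\big|^2
\end{equation}
with $\delta_k\in\R$, $s_e>0$ and $i_e\neq j_e$. Here $\theta_e=1$ for the terms $\sS$, and $\theta_e=1/2$ for the terms $\sT$. The form $Q(v)=F(v,0)$ is of type \eqref{eq:Q}, with
\[\omega_e=s_e\theta_e,\qquad q_k=\delta_k+\sum_{i_e=k}s_e+\sum_{j_e=k}s_e\theta_e^2.\]

\emph{Step 1: the index of $R$ is at most that of $Q$.} Put
\[a=\sum_es_e(I-U_e)^*(I-U_e),\qquad b=\sum_es_e(I-U_e)^*(I-\theta_eU_e).\]
For $\xi\in\mathbb C^d$, a vector $u$ minimizes $F(\one\xi,\cdot)$ if and only if $au=b\xi$. We have
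\begin{equation}\label{eq:Reb}
\frac{b+b^*}2=\sum_es_e\frac{1+\theta_e}2(I-U_e)^*(I-U_e)\succeq\frac34a.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker a$, which is the space fixed by all $U_e$. Then $\Pi b=b\Pi=0$. The matrix $\alpha=(a+\Pi)^{-1}(b+\Pi)$ satisfies $a\alpha=b$, and it is invertible by \eqref{eq:Reb}.

There is a linear map $\Phi$ with $F(v,u)=R[v]+a[u-\Phi v]$. Since $R\one=0$ and $\alpha\xi$ minimizes $F(\one\xi,\cdot)$, the vector $(\one\xi,\alpha\xi)$ lies in the kernel of the matrix of $F$, for every $\xi$. Therefore
\[R[v]=F(v,\Phi v)=Q(v-\one\alpha^{-1}\Phi v),\]
which proves the assertion of this step.

\emph{Step 2: an eigenvector of $\alpha$.} We choose a unit vector $\xi$ with $\alpha\xi=\lambda\xi$ such that the numbers $\gamma=2\re\lambda-1$ and $g_e=|(I-U_e)\xi|^2$ satisfy
\begin{equation}\label{eq:gamma}
\frac12\leq\gamma\leq1,\qquad\sum_e\omega_eg_e=\gamma\sum_es_eg_e.
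\end{equation}
If $a$ is singular, take $\xi\in\ker a$. Then $\lambda=1$ and all $g_e$ vanish. If $a$ is invertible, take any unit eigenvector. By \eqref{eq:Reb}, the real part of $\xi^*b\xi=\lambda\xi^*a\xi$ is the identity in \eqref{eq:gamma}. It exhibits $\gamma$ as a weighted average of the $\theta_e$.

For the two ends of $e$, put $U_{e,i_e}=U_e$ and $U_{e,j_e}=U_e^*$. Define
\[t_{e,k}=|\lambda\xi+(1-\lambda)U_{e,k}\xi|,\qquad c_{e,k}=\frac{\gamma+t_{e,k}^2}{1+\gamma}.\]
With $z_{e,k}=\xi^*U_{e,k}\xi$, we have $g_e=2-2\re z_{e,k}$ and
\begin{equation}\label{eq:t}
\gamma+t_{e,k}^2=2\re(\overline\lambda z_{e,k})+|\lambda|^2g_e.
\end{equation}

\emph{Step 3: the hypotheses of Lemma \ref{lem:cut}.} For (a), write $t=t_{e,i_e}$ and $t'=t_{e,j_e}$. Taking inner products with $\xi$ gives
\[t+t'\geq(1+\gamma)+(1-\gamma)\re z_{e,i_e}\geq2\gamma.\]
To bound $(\gamma+t^2)(\gamma+t'^2)$ from below, we may decrease $t,t'\geq0$ until $t+t'=2\gamma$. Then $tt'\leq\gamma^2\leq\gamma$, and
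\[(\gamma+t^2)(\gamma+t'^2)=\gamma(t+t')^2+(\gamma-tt')^2\geq4\gamma^3+(\gamma-\gamma^2)^2=\gamma^2(1+\gamma)^2.\]
Hence $c_{e,i_e}c_{e,j_e}\geq\gamma^2\geq1/4$.

For (b), apply the $k$-th block row of the matrix of \eqref{eq:Fgeneral} to the kernel vector $(\one\xi,\lambda\xi)$, and multiply by $\xi^*$. The result is
\[q_k=\sum_{i_e=k}\big(\omega_ez_{e,k}+s_e\lambda(1-z_{e,k})\big)+\sum_{j_e=k}\big(\omega_ez_{e,k}+\omega_e\lambda(1-z_{e,k})\big).\]
Multiply by $2\overline\lambda$ and take real parts. Since $s_e\geq\omega_e$, identity \eqref{eq:t} yields
\[(1+\gamma)q_k\geq\sum_{e\ni k}\omega_e(\gamma+t_{e,k}^2),\]
which is (b).

For (c), note that $t=t_{e,k}$ is the norm of $\xi-(1-\lambda)(I-U_{e,k})\xi$. So $(1-t)^2\leq|1-\lambda|^2g_e$. Using $(1+\gamma)(\gamma+t^2)-\gamma(1+t)^2=(t-\gamma)^2\geq0$, we obtain
\[c_{e,k}+c_{e,k}^{-1}-2=\frac{(1-t^2)^2}{(1+\gamma)(\gamma+t^2)}\leq\frac{(1-t)^2}\gamma\leq\frac{|1-\lambda|^2g_e}\gamma.\]
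Now evaluate $F(\one\xi,\xi)$ in two ways: directly from \eqref{eq:Fgeneral}, and after subtracting the kernel vector $(\one\xi,\lambda\xi)$. Together with \eqref{eq:gamma}, this gives
\[\sum_kq_k-2\sum_e\omega_e=|1-\lambda|^2\sum_es_eg_e=\sum_e\omega_e\frac{|1-\lambda|^2g_e}\gamma\geq\sum_e\omega_e(\phi_e-2).\]
This is (c). Lemma \ref{lem:cut} and Step 1 complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Suppose that $x$ has $m$ neighbors and that $\Theta^*A_N(x)\Theta=(2-\frac2N)\bv\bv^*\oplus C$ for all $N$. Then
\[\Theta^*\bv_0\bv_0^*\Theta=\bv\bv^*\oplus0,\qquad\Theta^*A_2(x)\Theta=\bv\bv^*\oplus C.\]
So $A_2(x)\bv_0=|\bv|^2\bv_0$, while $0$ is an eigenvalue of $A_2(x)$ of multiplicity at least $(n-1)d$. Theorem \ref{thm:index} gives $n-1\leq(m-1)/2$, that is, $m\geq2n-1$.
\end{proof}

\section{The shape of curvature functions}\label{sec:function}
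We now turn to the three questions of Hu and Liu. Let $B_N=B-\frac2N\bv\bv^*$ be a pencil, and put $\K(N)=\lambda_{\min}(B_N)$. For $K<\K(\infty)$, define the $d\times d$ matrix
\[\N(K)=2\bv^*(B-KI)^{-1}\bv\in\A.\]
It is positive definite, its derivative is positive definite, and it tends to $0$ as $K\to-\infty$. Hence $\nu(K)=\lambda_{\max}(\N(K))$ is an increasing homeomorphism of $(-\infty,\K(\infty))$ onto an interval $(0,N_1)$. We call $N_1\in(0,\infty]$ the \emph{threshold}. For ordinary graphs, the number $\N(0)$ appears in \cite{CKLP22} as the dimension at which the curvature vanishes. By the \emph{multiplicity at $N$} we mean that of $\lambda_{\min}(B_N)$.

\begin{proposition}\label{prop:shape}
Let $B_N$ be a pencil of order $m$.
\begin{itemize}
\item[(i)] The function $\K$ is the inverse of $\nu$ on $(0,N_1)$ and is constant on $[N_1,\infty]$. The multiplicity at $N<N_1$ equals that of the largest eigenvalue of $\N(\K(N))$.
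\item[(ii)] The function $\K$ is analytic on $(0,N_1)$ except at no more than $d(d-1)(m-1)$ points.
\end{itemize}
\end{proposition}
\begin{proof}
For $K<\K(\infty)$, put $X=\sqrt2(B-KI)^{-1/2}\bv$. Then $B_N-KI$ is congruent to $I-XX^*/N$, and $\N(K)=X^*X$. So $\K(N)=K$ if and only if $N=\nu(K)$, and the two multiplicities agree. As $\K\leq\K(\infty)$, this proves (i).

Take an orthonormal basis that begins with the columns of $\bv/|\bv|$ and diagonalizes the compression of $B$ to their orthogonal complement. Let $f_1,\dots,f_r\geq\K(\infty)$ be the eigenvalues of this compression, where $r=(m-1)d$. The Schur complement formula gives
\[2|\bv|^2\N(K)^{-1}+KI=B_{11}-\sum_{j=1}^rt_jb_jb_j^*,\qquad t_j=\frac1{f_j-K},\]
with a fixed Hermitian matrix $B_{11}$ and fixed vectors $b_j\in\mathbb K^d$. Let $s\leq d$ be the largest number of distinct eigenvalues that $\N(K)$ has for $K<\K(\infty)$. For arbitrary real $t_1,\dots,t_r$, let $\eta_1,\dots,\eta_d$ be the eigenvalues of the right hand side, and put
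\[\mathcal D=\sum_{|J|=s}\ \prod_{i<j,\ i,j\in J}(\eta_i-\eta_j)^2.\]
This expression is symmetric in the $\eta_i$, so it is a non-negative polynomial in $t_1,\dots,t_r$. If one variable $t_j$ tends to infinity, then by interlacing all eigenvalues but one stay bounded, and the remaining one is $O(|t_j|)$. Thus $\mathcal D$ has degree at most $2(s-1)$ in each variable.

After substituting $t_j=1/(f_j-K)$, the product $\mathcal D\prod_j(f_j-K)^{2(s-1)}$ is therefore a nonzero, non-negative polynomial in $K$ of degree at most $2r(s-1)$. It has at most $r(s-1)\leq d(d-1)(m-1)$ real zeros. Away from them, $\N(K)$ has exactly $s$ distinct eigenvalues, whose multiplicities are then locally constant. There $\nu$ is analytic with $\nu'>0$, and (ii) follows.
\end{proof}

For the curvature matrices of a vertex, we read questions (1)--(3) as asking for the following properties. In (P1) and (P2) we take the weakest natural reading, since for $d=1$ the multiplicity may already drop beyond the threshold.
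\begin{itemize}
\item[(P1)] If $N_1<\infty$, then the multiplicity at $N_1$ is greater than $d$.
\item[(P2)] The multiplicity is non-decreasing on $(0,N_1)$.
\item[(P3)] The curvature function is analytic on $(0,N_1)$.
\end{itemize}

\begin{theorem}\label{thm:questions}
Let $H$ be a subgroup of $O(d)$ or $U(d)$ containing $-I_d$.
\begin{itemize}
\item[(i)] If $U+U^*\in\R I_d$ for all $U\in H$, then (P1)--(P3) hold at every vertex of every $H$-connection graph.
\item[(ii)] Otherwise, let $r\geq1$ and $0<a_1<\dots<a_r<N_*<\infty$ be arbitrary. There is a vertex with $2r+5$ neighbors in a finite $H$-connection graph with the following properties. Its threshold is $N_*$. In $(0,N_*)$, its curvature function fails to be differentiable exactly at $a_1,\dots,a_r$. The multiplicity equals $d$ at these points, is at most $d$ at $N_*$, and is less than $d$ everywhere else. In particular, (P1)--(P3) all fail.
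\end{itemize}
\end{theorem}
Case (i) includes $O(1)$, $U(1)$, $SO(2)$ and $SU(2)$. Case (ii) includes $O(d)$ and $U(d)$ for every $d\geq2$.

\begin{proof}
In case (i), every Hermitian element of $\A$ is a real multiple of $I_d$. So $\N(K)=\nu(K)I_d$, and $\nu$ is analytic with $\nu'>0$. By Proposition \ref{prop:shape} (i), property (P3) holds and the multiplicity equals $d$ on $(0,N_1)$. Suppose that $N_1<\infty$, and let $\psi$ be a unit eigenvector of $A_\infty(x)$ for $\K(\infty)$. Then
\[\K(\infty)=\K(N_1)\leq A_{N_1}(x)[\psi]=\K(\infty)-\frac2{N_1}|\bv_0^*\psi|^2.\]
So $\bv_0^*\psi=0$, and $\K(\infty)$ is an eigenvalue of every $A_N(x)$. As $N\uparrow N_1$, it is approached from below by $d$ further eigenvalues. This proves (P1).

In case (ii), $\A$ contains a Hermitian element outside $\R I_d$, and hence an orthogonal projection $P\neq0,I_d$. Replacing $P$ by $I_d-P$ if necessary, we may assume that its rank $d'$ is at most $d/2$. Put $k=r+2$ and
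\[g(K)=\sum_{j=1}^k\frac1{j-K},\qquad K<1.\]
Define $K_l$ by $g(K_l)=a_l$, and let
\[\tilde g(K)=g(K)+\varepsilon\,\frac{\prod_{l=1}^r(K-K_l)}{\prod_{j=1}^k(j-K)}=\sum_{j=1}^k\frac{c_j}{j-K}.\]
For small $\varepsilon>0$ all $c_j$ are positive. Their sum is $k$, since $\tilde g-g=O(K^{-2})$ at infinity. Fix $\bv'\in\R^k$ with $|\bv'|^2=k/2$. Conjugating $\diag(1,\dots,k)$ by suitable orthogonal matrices, we find real symmetric matrices $M,\tilde M$ with
\[2\bv'^\top(M-KI)^{-1}\bv'=g(K),\qquad2\bv'^\top(\tilde M-KI)^{-1}\bv'=\tilde g(K).\]
Define $K_*\in(K_r,1)$ by $\tilde g(K_*)=N_*$. Consider the pencil of order $r+3$ given by
\[B=\big(M\otimes(I_d-P)+\tilde M\otimes P\big)\oplus\big(I_d-P+K_*P\big),\qquad\bv=\begin{pmatrix}\bv'\\0\end{pmatrix}.\]
It has $\K(\infty)=K_*$ and $\N(K)=g(K)(I_d-P)+\tilde g(K)P$.

The difference $\tilde g-g$ has simple zeros at $K_1,\dots,K_r$, has no other zeros, and is positive on $(K_r,1)$. So $\nu=\max\{g,\tilde g\}$ has corners exactly at the $K_l$, and $N_1=N_*$. By Proposition \ref{prop:shape} (i), the multiplicity is $d$ at each $a_l$, and it is $d'$ or $d-d'$ elsewhere in $(0,N_*)$. At $N_*$, each of the two direct summands contributes $d'$, for a total of $2d'\leq d$. Beyond $N_*$, only the second summand contributes. Finally, Theorem \ref{thm:main} (ii) realizes this pencil with $2r+5$ neighbors. The block $C\succeq kI$ does not affect the multiplicities.
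\end{proof}

These examples have $(m-5)/2$ corners below the threshold. So, for fixed $d\geq2$, the linear growth in $m$ in Proposition \ref{prop:shape} (ii) is of the right order.

The last result of this section classifies the curvature functions of ordinary weighted graphs. It shows that the assumption $-I_d\in H$ in Theorem \ref{thm:main} cannot simply be omitted, and that signed graphs have more curvature functions than ordinary graphs.

\begin{proposition}\label{prop:ordinary}
Let $d=1$ and $H=\{1\}$. The curvature functions of $H$-connection graphs are exactly the functions $\lambda_{\min}(B_N)$ for real pencils with threshold $N_1\geq2$.
\end{proposition}
\begin{proof}
Here $\sS_{ij}^1=|v_i-v_j|^2$ and $\sT_{ij}^1=|2v_i-v_j|^2$. So $A_2(x)$ has non-positive off-diagonal entries, and its smallest eigenvalue has a non-negative eigenvector $\psi$. Since $\bv_0^\top\psi>0$, testing with $\psi$ gives $\K(N)<\K(2)$ for $N<2$. Thus $N_1\geq2$.

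Conversely, in a suitable orthonormal basis, any real pencil satisfies
\[B_2=\diag(\rho_1,\dots,\rho_k)\oplus C,\qquad\bv=(\sqrt{p_1},\dots,\sqrt{p_k},0,\dots,0)^\top,\]
with $\rho_1<\dots<\rho_k$ and all $p_j>0$. If $C$ is empty, apply Lemma \ref{lem:graph} to $\sum_jp_j\rho_j|v_j|^2$. Otherwise put $c=\lambda_{\min}(C)$. If $c<\rho_1$, then $\K$ is constant near $N=2$, so $N_1\geq2$ forces $c\geq\rho_1$. In the preceding form, replace the index $1$ by two indices $1,1'$, each with rate $p_1/2$ and value $\rho_1$, and add $\frac14p_1(c-\rho_1)|v_1-v_{1'}|^2$. This adds the constant direct summand $c$ to the curvature matrices, and so gives the required function. In both cases, the construction in Lemma \ref{lem:graph} uses only the trivial connection.
\end{proof}

\section{Regular non-weighted connection graphs}\label{sec:regular}
In a non-weighted graph, $|\bv_0|^2$ is the number of neighbors, so not every pencil can be realized. We show that the connection alone still produces every function in Theorem \ref{thm:main} (i), up to a shift and an affine change of $1/N$. The group $O(1)$ has to be excluded, since it allows only countably many non-weighted local structures.

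\begin{theorem}\label{thm:regular}
Let $H=U(d)$ with $d\geq1$, or $H=O(d)$ with $d\geq2$. Let $B$ be a Hermitian matrix of size $nd$ over $\mathbb K$, where $n\geq2$, and let $P$ be an orthogonal projection of rank $d$ on $\mathbb K^{nd}$. There is an integer $\kappa$ such that, for every sufficiently large multiple $m$ of $2n$, some finite $m$-regular non-weighted $H$-connection graph has a vertex $x$ with
\[\K_{G,\sigma,x}(N)=\kappa-m+\lambda_{\min}\Big(B+m\Big(1-\frac2N\Big)P\Big)\quad\text{for all }N\in(0,\infty].\]
\end{theorem}

The following elementary fact replaces convex combinations by averages.

\begin{lemma}\label{lem:average}
For $H$ as in Theorem \ref{thm:regular}, every $d\times d$ matrix $X$ over $\mathbb K$ of operator norm at most $1/d$ is the average of $4d$ elements of $H$.
\end{lemma}
\begin{proof}
By the singular value decomposition of $4dX$, it suffices to write $\diag(4\cos\varphi,0,\dots,0)$ as a sum of four elements of $H$. For $U(1)$, take $e^{i\varphi}$ and $e^{-i\varphi}$ twice each. For $d\geq2$, let $O_\varphi$ be the plane rotation by $\varphi$, and let $J=\diag(1,-1)$. Take the four matrices $O_{\pm\varphi}\oplus I_{d-2}$ and $JO_{\pm\varphi}\oplus(-I_{d-2})$.
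\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
We may assume that $P=\mathbf e\mathbf e^*$ for a unit vector $\mathbf e\in\R^n$. Apply Lemma \ref{lem:perturb} to the seed \eqref{eq:seed2}, with $B'=B$. Fix a multiple $\Lambda$ of $4d(2n-1)$ so large that $C_\Lambda\succeq\lambda_{\max}(B)I$ and all blocks of $(2n-1)Z_\Lambda$ have norm at most $1/d$. By Lemma \ref{lem:average} and \eqref{eq:convex}, used with $2n$ in place of $m$,
\begin{equation}\label{eq:integral}
F:=\Lambda(F_0+Z_\Lambda[h])=-\Lambda|v|^2+5n\Lambda\big(\sT_{12}^{-I}+\sT_{21}^{-I}\big)+\sum_e\sS_{i_ej_e}^{U_e},
\end{equation}
where the last sum is finite and may contain repetitions. Put $\kappa=\Lambda+2$, and fix an integer $k\geq0$ with $2k\geq\Lambda+\lambda_{\max}(B)$.

Let $m=2n\ell$ with $\ell\geq10n\Lambda$. Give $x$ the neighbors $y_{i,a}$, where $1\leq i\leq2n$ and $a\in\mathbb Z/\ell\mathbb Z$. Add the following edges and vertices. All connections that are not specified equal $I_d$.
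\begin{itemize}
\item Join $y_{1,a}$ to $y_{2,a+b}$ with connection $-I_d$, for all $a$ and $1\leq b\leq10n\Lambda$.
\item For each $e$ and $a$, add a vertex $z$ adjacent to $y_{i_e,a}$ and $y_{j_e,a}$. The edge from $y_{i_e,a}$ to $z$ has connection $U_e$.
\item For each $i$, add $k$ vertices, each adjacent to all the $\ell$ vertices $y_{i,a}$.
\end{itemize}
The degrees of the $y_{i,a}$ are so far bounded independently of $\ell$. For large $\ell$, we can therefore attach leaves until each of them has degree $m$. All degrees are now at most $m$. Take two copies of this graph, join each vertex of degree less than $m$ to its copy, and repeat until the graph is $m$-regular. This classical doubling adds no edge at $x$ or at its neighbors, so it does not change $F_x$.

The first sum in \eqref{eq:Fx} is $(2-m)|v|^2$. The form $F_x$ is invariant under the shift $a\mapsto a+1$. Hence $R_x$ preserves the space $E$ of vectors $(v_{i,a})$ that do not depend on $a$, as well as $E^\perp$. For $v_{i,a}=v_i'$, comparing \eqref{eq:Fx} with \eqref{eq:integral} gives
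\[F_x(v,u)=\ell\big(F(v',u)+(\kappa-m)|v'|^2\big),\qquad|v|^2=\ell|v'|^2.\]
For $v\in E^\perp$, each vertex of the third kind contributes
\[\frac2\ell\sum_{\{a,b\}}|v_{i,a}-v_{i,b}|^2=2\sum_a|v_{i,a}|^2\]
to $F_x$. So $R_x\succeq(2k+2-m)I\succeq(\kappa-m+\lambda_{\max}(B))I$ on $E^\perp$.

By \eqref{eq:AN} and Lemma \ref{lem:perturb}, the matrix $A_N(x)-(\kappa-m)I$ is therefore unitarily equivalent to
\[\Big(B+m\Big(1-\frac2N\Big)P\Big)\oplus C,\qquad C\succeq\lambda_{\max}(B)I.\]
Since $\ker P\neq0$, the smallest eigenvalue of the first summand is at most $\lambda_{\max}(B)$. The theorem now follows from Proposition \ref{prop:HL}.
\end{proof}

\appendix
\section{Explicit calculations for the two seeds}\label{sec:seeds}
This appendix proves Lemma \ref{lem:seeds}. Recall that $h_i=v_i-u$. We use
\[\sT_{ij}^{-I}=|2v_i+v_j-4u|^2,\quad\sS_{ij}^{-I}=|h_i+h_j|^2,\quad\tfrac12\big(\sS_{ij}^I+\sS_{ij}^{-I}\big)=|h_i|^2+|h_j|^2.\]

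\medskip\noindent\textbf{The seed of type $(2n-1,n)$, $n\geq3$.}
Use the indices $0,1,\dots,2n-2$. For a pair $(i,j)=(2k-1,2k)$, put
\begin{align*}
F^{(k)}={}&8\big(|h_0|^2+|h_i|^2+|h_j|^2\big)+186\,\sS_{ij}^{-I}+23\big(\sT_{0i}^{-I}+\sT_{0j}^{-I}\big)+\sT_{i0}^{-I}+\sT_{j0}^{-I}\\
&+46|v_0|^2-35\big(|v_i|^2+|v_j|^2\big),
\end{align*}
and define
\begin{equation}\label{eq:seed1}
F_0=\sum_{k=1}^{n-1}F^{(k)}.
\end{equation}
The terms $\sT$ have the form required in \eqref{eq:admissible}, with $r_0=23$ and $r_i=\tau_{0i}=1$ for $i\geq1$. After subtracting $|h|^2$, the terms $|h_i|^2$ add up to
\[c\sum_{i\geq1}\big(|h_0|^2+|h_i|^2\big)+(7-c)\sum_{k=1}^{n-1}\big(|h_{2k-1}|^2+|h_{2k}|^2\big),\qquad c=\frac{8n-9}{2n-2}\in(0,4).\]
So $F_0-|h|^2$ is admissible.

In the variables $(v_0,v_i,v_j,u)$, the matrix of $F^{(k)}$ is
\[\begin{pmatrix}240&48&48&-384\\48&186&186&-480\\48&186&186&-480\\-384&-480&-480&1536\end{pmatrix}.\]
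It annihilates $(8,8,8,7)^\top$. Hence $F_0(v,u)=M[v-\frac87\one u]$, where
\[M[v]=F_0(v,0)=\sum_{k=1}^{n-1}\Big(240|v_0|^2+96\re\langle v_0,v_{2k-1}+v_{2k}\rangle+186|v_{2k-1}+v_{2k}|^2\Big).\]
Since $240\cdot186>48^2$, the matrix $M$ is positive semidefinite. Its kernel is given by $v_0=0$ and $v_{2k-1}+v_{2k}=0$ for all $k$. Thus $M\one\neq0$, and
\[L=\{v\in\R^{2n-1}:v_{2k-1}+v_{2k}=2v_0\text{ for all }k\}\]
has dimension $n$ and contains no standard basis vector.

\medskip\noindent\textbf{The seed of type $(2n,n)$, $n\geq2$.}
Use the indices $1,\dots,2n$, and define
\begin{equation}\label{eq:seed2}
F_0=|h|^2+2\sum_{k=1}^n\sS_{2k-1,2k}^{-I}+\frac{15n}2\,\sS_{12}^{-I}+5n\big(\sT_{12}^{-I}+\sT_{21}^{-I}\big)-|v|^2.
\end{equation}
The form $F_0-|h|^2$ is admissible, with all $r_i=1$. Setting $u=0$ gives
\[M[v]=F_0(v,0)=2\sum_{k=1}^n|v_{2k-1}+v_{2k}|^2+30n|v_1+v_2|^2+\frac{5n}2|v_1-v_2|^2.\]
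The entries of $M\one$ are $4+60n$ for $i=1,2$, and $4$ for $i\geq3$. In the matrix of $F_0$, the entry in position $(v_i,u)$ is $-(5+75n)$ for $i=1,2$, and $-5$ for $i\geq3$. These are the entries of $-\frac54M\one$. The entry in position $(u,u)$ is $200n=\frac{25}{16}\one^\top M\one$. Hence $F_0(v,u)=M[v-\frac54\one u]$. Finally,
\[L=\{v\in\R^{2n}:v_1=v_2\text{ and }v_{2k-1}+v_{2k}=2v_1\text{ for all }k\}\]
has dimension $n$ and contains no standard basis vector.

\end{document}
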